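\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pP}{\mathbb P}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title{The positive-rates conjecture\\ for symmetric pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
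Which interactions can keep a spin system from forgetting its initial state when all flip rates are positive? We show that a symmetric pair interaction cannot. Suppose that the flip rate at a site is a sum over its neighbours, with symmetric weights, of one positive function of the two spins. Then the system is uniformly exponentially ergodic on $\Z^d$ for every $d$, and on every graph of subexponential growth. No monotonicity, reversibility or smallness is assumed. This proves, in all dimensions, the symmetric counterpart of the positive-rates conjecture for simple spin systems. In particular, the biased annihilating branching process is ergodic under arbitrarily weak noise of any density $s<1$. The one-sided conjecture remains open, although we obtain new cases of it. The proof uses a change of variables after which the non-monotone interaction moves uncertainty about the initial state but never increases it.
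\end{abstract}

\tableofcontents

\section{Introduction}

A spin system is a Markov process on $\{0,1\}^\Lambda$ in which each spin flips at a rate determined by nearby spins; see \cite{Liggett}. It is ergodic if its law converges to the same limit from every initial configuration. When all rates are positive, each site is resampled at a positive rate whatever its neighbours do. This alone does not force ergodicity. The stochastic Ising model is a counterexample in dimensions $d\ge2$, and G\'acs \cite{Gacs} constructed one in dimension one, with a large state space. The positive-rates problem asks for natural classes in which positivity is enough. The classical answer is due to Gray \cite{Gray}: it is enough for translation-invariant nearest-neighbour spin systems on $\Z$ that are attractive or repulsive. His argument needs both monotonicity and one dimension.

We consider systems in which the neighbours of a site act on it one at a time. The spin at $i$ flips at rate
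\begin{equation}\label{eq:pair}
c_i(\eta)=\sum_j w_{ij}\,r_{\eta(i)\eta(j)},
\end{equation}
where the $w_{ij}\ge0$ are weights and $r_{00},r_{01},r_{10},r_{11}$ are four nonnegative numbers. We call these \emph{pair systems}. The contact process and the voter model are monotone examples. The East model and the biased annihilating branching process (BABP) \cite{NS} are non-monotone examples. If $\Lambda=\Z$ and the only nonzero weights are $w_{i,i+1}=1$, we obtain the simple spin systems of G{\l}uchowski and Menz \cite{GM1,GM2,GM3}.

\begin{conjecture}[{\cite[Section 3.3]{GM3}}]\label{conj}
A simple spin system is ergodic whenever all four numbers $r_{ab}$ are positive.
\end{conjecture}

The difficulty lies in the non-monotone rules. Up to exchanging the two states, such a rule has the following form. Every vacant neighbour, meaning a neighbour in state $0$, resamples the site from $\mathrm{Bern}(p)$. In addition, a noise resamples it from $\mathrm{Bern}(s)$. One-sided weights give the East model with noise, and symmetric weights give BABP with noise. For $s\ne p$ the invariant measures are in general unknown. When $p$ is close to one and the noise is weak, the standard perturbative criteria fail too.

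G{\l}uchowski and Menz \cite{GM3} treat these models under a sign condition called patch positivity, which here reads $s\ge p$. On graphs of polynomial growth they prove convergence from a large class of initial laws. They reach all initial laws if $p\le\frac12$ or if the interaction is oriented. Thus their results do not give ergodicity of BABP with noise when $p>\frac12$. The regime $s<p$, where the noise supplies more vacancies than the constrained dynamics would keep, lies outside their method.

Our main result, Theorem~\ref{thm:main}, settles the problem for symmetric weights. \emph{If $w_{ij}=w_{ji}$, then every pair system with positive rates is uniformly exponentially ergodic.} The theorem covers the entire four-parameter family, on $\Z^d$ for every $d$ and on every graph of subexponential growth. For example, a spin system on $\Z^d$ whose flip rates are positive and affine in the number of occupied neighbours has no phase transition (Corollary~\ref{cor:affine}). BABP with noise is ergodic for all $p\in(0,1)$, all $s\in[0,1)$ and every noise strength (Corollary~\ref{cor:babp}).

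We do not prove Conjecture~\ref{conj} itself. One part of our argument does not use symmetry, and it extends the range $s\ge p$ of \cite{GM3} for the East model to $s>2p-1$, with an exponential rate (Corollary~\ref{cor:east}). In Remark~\ref{rem:remaining} we show where the other part fails for one-sided weights.

The proof for non-monotone rules uses two representations, valid on the overlapping windows
\[
2p-1<s<1\qquad\text{and}\qquad 0\le s\le\sqrt p .
\]
On the first window we expand in monomials centered at $p$. On the second we substitute $\eta(i)=\sqrt p\,\xi(i)$ with $\xi(i)=\pm1$. The constrained dynamics then becomes a process that flips both ends of an edge at once, and the noise remains a noise exactly when $s\le\sqrt p$. A double flip can move an unknown spin to a neighbouring site, but it cannot turn one unknown spin into two. The noise erases unknown spins at a fixed rate. Hence the transformed process forgets its initial state however weak the noise is.

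Neither representation is bounded on the original configurations. Returning to the variables $\eta$ costs a factor that is exponential in the number of sites involved. A cost of this type is what restricts the initial laws in \cite{GM3}. We remove it by a general criterion, Theorem~\ref{thm:criterion}. Suppose that, in some system of norms, a function of $n$ spins contracts by $e^{-\gamma n}$ in a fixed time. Then a loss $e^{\kappa n}$ against the supremum norm is harmless, whatever the value of $\kappa$.

Several ingredients come from earlier work. The self-duality of BABP and its relation to the double flipping process are due to Sudbury and Lloyd \cite{SL2,SL4}. The same transformation appears in \cite{JMS}, and Martinelli, Shapira and Toninelli \cite{MST} use the double flipping process to study BABP without noise. Similarity transformations of reaction--diffusion models with particle input occur in \cite{HRS}. Summing absolute values of dual coefficients is a classical route to ergodicity when the dual functions are bounded \cite{Griffeath,HS79,GM1}; this is the situation for $p\le\frac12$. The case $s=p$ has a Bernoulli invariant measure, and a general theorem for such systems is proved in \cite{MT}. Our process of unknown spins is a bounding chain \cite{Huber}, and we follow dependence backward in time as in information percolation \cite{LS}. Theorem~\ref{thm:criterion} plays the part that hypercontractivity plays in \cite{HS89}, but it needs no reference measure. The new steps are the dependence estimate for the double flipping process with noise, the criterion, and the observation that the two windows cover all non-monotone rules.

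Section~\ref{sec:setup} contains the definitions and Section~\ref{sec:results} the results. Section~\ref{sec:dfp} develops the double-flip representation, and Section~\ref{sec:proofs} completes the proofs.

\section{Setup and examples}\label{sec:setup}

Let $\Lambda$ be the vertex set of a countable graph with degrees at most $\Delta<\infty$, and let $N(i)$ be the set of neighbours of $i$. We write $A\Subset\Lambda$ for a finite subset and $B(A,n)$ for the set of sites within distance $n$ of $A$. Put $V(n)=\sup_i|B(\{i\},n)|$.

\begin{definition}[Subexponential growth]
The graph has \emph{subexponential growth} if $n^{-1}\log V(n)\to0$ as $n\to\infty$.
\end{definition}

For $\eta\in\Omega=\{0,1\}^\Lambda$, let $\eta^i$ be $\eta$ with the spin at $i$ flipped. A \emph{spin system} has generator
\[
\Lcal f(\eta)=\sum_i c_i(\eta)\bigl(f(\eta^i)-f(\eta)\bigr),
\]
where $c_i\ge0$ depends only on the spins in $N(i)\cup\{i\}$ and $\sup_{i,\eta}c_i(\eta)<\infty$. We denote its Feller semigroup by $P_t$. Let $\mathcal F_A$ be the space of functions of the spins in $A$. A function is \emph{local} if it belongs to $\mathcal F_A$ for some $A\Subset\Lambda$. We write $\osc f=\sup f-\inf f$.

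\begin{definition}
A spin system is \emph{uniformly exponentially ergodic} if there are an invariant probability measure $\pi$ and a constant $g>0$ such that, for every local $f$ and some $C_f<\infty$,
\[
\sup_{\eta\in\Omega}|P_tf(\eta)-\pi(f)|\le C_fe^{-gt}\qquad\text{for all }t\ge0.
\]
In that case $\pi$ is the only invariant probability measure.
\end{definition}

\begin{definition}[Pair system]
\emph{Weights} are numbers $0\le w_{ij}\le\bar w<\infty$ that vanish unless $j\in N(i)$. They are \emph{symmetric} if $w_{ij}=w_{ji}$. We put $W_i=\sum_jw_{ij}$. A \emph{pair system} is a spin system with rates \eqref{eq:pair}. It has \emph{positive rates} if $\min_{a,b}r_{ab}>0$ and $\inf_iW_i>0$.
\end{definition}

\begin{example}[Finite-range kernels]
On $\Z^d$ take $w_{ij}=k(j-i)$, where $k\ge0$ is even and finitely supported, $k(0)=0$ and $k\not\equiv0$. Join $i$ to $j$ when $w_{ij}>0$. The weights are symmetric and the graph has polynomial growth.
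\end{example}

Let $E_{i,p}$ be the operator that averages the spin at $i$ with respect to $\mathrm{Bern}(p)$.

\begin{definition}[BABP with noise]\label{def:babp}
Fix weights $w_{ij}$, a density $p\in(0,1)$, noise densities $s_i\in[0,1]$, and noise rates $\eps_i$ with $0<\eps\le\eps_i\le\bar\eps<\infty$. \emph{BABP with noise} is the spin system with generator
\begin{equation}\label{eq:babp}
\Lcal=\sum_{i,j}w_{ij}\bigl(1-\eta(j)\bigr)(E_{i,p}-I)+\sum_i\eps_i(E_{i,s_i}-I).
\end{equation}
\end{definition}

\begin{example}[BABP and East]
The usual BABP has $w_{ij}=1$ for all neighbours $i,j$. Definition~\ref{def:babp} also allows asymmetric weights. On $\Z$, the choice $w_{i,i+1}=1$, $w_{i,i-1}=0$ gives the East model with noise.
\end{example}

All of our estimates are proved in finite volume. For $R\Subset\Lambda$, let $\Lcal^R$ and $P_t^R$ be the generator and semigroup on $\{0,1\}^R$ obtained by freezing the spins outside $R$ in state $1$. For \eqref{eq:babp}, this restricts both sums to sites of $R$. The following estimate is standard, and we recall its proof in Appendix~\ref{app}.

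\begin{lemma}[Finite propagation]\label{lem:propagation}
There is $v<\infty$ such that, for all $A\Subset\Lambda$, $f\in\mathcal F_A$ and $t\ge0$,
\[
\|P_tf-P_t^Rf\|_\infty\le2|A|e^{-t}\|f\|_\infty\qquad\text{with }R=B(A,\lceil vt\rceil).
\]
\end{lemma}

\section{Main results}\label{sec:results}

We begin with the theorem on pair systems. We then state the two estimates for constrained dynamics on which it rests, and the criterion that we use to prove both.

\subsection{Positive rates for symmetric pair interactions}

\begin{theorem}[Ergodicity of symmetric pair systems]\label{thm:main}
On a graph of subexponential growth, every pair system with symmetric weights and positive rates is uniformly exponentially ergodic.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof-main}.

\begin{corollary}[Affine rates]\label{cor:affine}
Let $d\ge1$, and let $n_i(\eta)$ be the number of nearest neighbours of $i\in\Z^d$ in state $1$. Let $\ell_0,\ell_1$ be affine functions that are positive on $[0,2d]$. Then the spin system with rates $c_i(\eta)=\ell_{\eta(i)}(n_i(\eta))$ is uniformly exponentially ergodic.
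\end{corollary}

\begin{proof}
Take unit weights and $r_{ab}=\ell_a(2db)/(2d)$.
\end{proof}

\begin{remark}
The supercritical contact process shows that positivity cannot be dropped from Corollary~\ref{cor:affine}. For $d\ge2$, the low-temperature stochastic Ising model shows that the affine form cannot be dropped either.
\end{remark}

\subsection{Constrained dynamics with noise}

\begin{theorem}[Two windows]\label{thm:windows}
On a graph of subexponential growth, BABP with noise is uniformly exponentially ergodic under either of the following conditions:
\begin{enumerate}
\item[\textup{(a)}] $\sup_i|s_i-p|<1-p$;
\item[\textup{(b)}] the weights are symmetric and $s_i\le\sqrt p$ for every $i$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:windows} in Section~\ref{sec:proof-windows}. Neither condition restricts the size of the noise rates.

\begin{corollary}[BABP with noise]\label{cor:babp}
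On a graph of subexponential growth, BABP with symmetric weights and constant noise density $s$ is uniformly exponentially ergodic for all $p\in(0,1)$ and $s\in[0,1)$.
\end{corollary}

\begin{proof}
If $s\le\sqrt p$, then (b) holds. Otherwise $p<s<1$, and (a) holds.
\end{proof}

This is the statement of the conjecture on the East model with noise in \cite[Section 1]{GM3}, with BABP in place of East and in any dimension. It includes $s=0$, where the noise only creates vacancies. For the East model itself, condition (a) gives the following.

\begin{corollary}[East with noise]\label{cor:east}
The East model on $\Z$ with density $p\in(0,1)$ and noise of rate $\eps>0$ and density $s\in[0,1)$ is uniformly exponentially ergodic if $s>2p-1$.
\end{corollary}

For $p>\frac12$ and small $\eps$, the strip $2p-1<s<p$ is not covered by the criteria of \cite{GM1,GM2,GM3} that are collected in \cite[Section 3.3]{GM3}. It therefore gives new cases of Conjecture~\ref{conj}.

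\subsection{Extensive contraction}

\begin{definition}[Extensive contraction]\label{def:extensive}
A spin system is \emph{extensively contracting} if there are constants $T,\gamma,\kappa>0$ and, for each nonempty $A\Subset\Lambda$, a subspace $U_A\subseteq\mathcal F_A$ with a norm $\|\cdot\|_A$, such that:
\begin{enumerate}
\item[(i)] the spaces $U_A$ and the constants together span the local functions;
\item[(ii)] $\|f\|_\infty\le e^{\kappa|A|}\|f\|_A$ for all $f\in U_A$;
\item[(iii)] whenever $A\subseteq R\Subset\Lambda$ and $f\in U_A$, there are functions $f_B\in U_B$ with
\[
P_T^Rf=\mathrm{const}+\sum_{\varnothing\ne B\subseteq R}f_B,
\qquad
\sum_{\varnothing\ne B\subseteq R}\|f_B\|_B\le e^{-\gamma|A|}\|f\|_A .
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Ergodicity criterion]\label{thm:criterion}
On a graph of subexponential growth, every extensively contracting spin system is uniformly exponentially ergodic.
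\end{theorem}

No relation between $\gamma$ and $\kappa$ is required. This matters because in our applications $\gamma$ tends to zero with the noise, while $\kappa$ stays fixed. We prove the theorem in Section~\ref{sec:proof-criterion}.

\section{The double-flip representation}\label{sec:dfp}

Throughout this section we consider BABP with noise under condition (b) of Theorem~\ref{thm:windows}, in a finite set $R$. We put $h=\sqrt p$. We first conjugate the generator to that of another Markov process. We then estimate how many initial spins this process remembers.

\subsection{Change of variables}

Every function on $\{0,1\}^R$ or $\{-1,1\}^R$ has a unique extension to $\mathbb R^R$ that is affine in each variable. We use the same symbol for the extension. For $f$ on $\{0,1\}^R$ define
\[
Sf(\xi)=f(h\xi),\qquad\xi\in\{-1,1\}^R .
\]
Thus $S$ sends $\prod_{i\in A}\eta(i)$ to $h^{|A|}\prod_{i\in A}\xi(i)$. It is a linear bijection, and $f$ depends only on the spins in $A$ if and only if $Sf$ does.

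\begin{lemma}[Cost of the substitution]\label{lem:cost}
If $f\in\mathcal F_A$, then $\|f\|_\infty\le h^{-|A|}\|Sf\|_\infty$.
\end{lemma}

\begin{proof}
Multi-affine interpolation gives
\[
f(\eta)=\sum_{\xi\in\{-1,1\}^A}Sf(\xi)\prod_{i\in A}\frac{1+\xi(i)\eta(i)/h}{2}.
\]
For $x\in\{0,1/h\}$ we have $\frac12|1+x|+\frac12|1-x|\le1/h$.
\end{proof}

\begin{definition}[Double flipping process with noise]
Let $\Kcal$ generate the Markov chain on $\{-1,1\}^R$ with the following transitions. For each edge $\{i,j\}\subseteq R$, both spins are flipped at rate
\[
\tfrac12w_{ij}\bigl(1-h\xi(i)\bigr)\bigl(1-h\xi(j)\bigr).
\]
Each site $i\in R$ is reset at rate $\eps_i$ to an independent sign with mean $s_i/h$.
\end{definition}

The resets are well defined because $s_i\le h$.

\begin{proposition}[Conjugation]\label{prop:conj}
We have $S\Lcal^R=\Kcal S$, and hence $SP_t^R=e^{t\Kcal}S$.
\end{proposition}

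\begin{proof}
By symmetry of the weights, $\Lcal^R$ is the sum of the operators $w_{ij}G_{ij}$ over edges and $\eps_i(E_{i,s_i}-I)$ over sites, where
\[
G_{ij}=\bigl(1-\eta(j)\bigr)(E_{i,p}-I)+\bigl(1-\eta(i)\bigr)(E_{j,p}-I).
\]
The map $S$ is a tensor product over sites. It therefore suffices to compare each term with the corresponding term of $\Kcal$ on monomials in its own one or two variables. All terms annihilate constants.

We have $G_{ij}\eta(i)=(1-\eta(j))(p-\eta(i))$, which $S$ maps to $h(1-h\xi(j))(h-\xi(i))$. The double flip with unit weight maps $S\eta(i)=h\xi(i)$ to
\[
-h\xi(i)\bigl(1-h\xi(i)\bigr)\bigl(1-h\xi(j)\bigr)=h\bigl(h-\xi(i)\bigr)\bigl(1-h\xi(j)\bigr),
\]
which is the same function. The monomial $\eta(j)$ is handled in the same way. Next, $G_{ij}(\eta(i)\eta(j))=0$ because $\eta(j)(1-\eta(j))=\eta(i)(1-\eta(i))=0$, and a double flip preserves $\xi(i)\xi(j)$. Finally, $S(E_{i,s_i}-I)\eta(i)=s_i-h\xi(i)$, and a reset at unit rate maps $h\xi(i)$ to $h(s_i/h-\xi(i))$.
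\end{proof}

\begin{remark}[The remaining region]\label{rem:remaining}
Put $K=\frac14(1-h\xi(i))(1-h\xi(j))$. The same calculation shows that the directed term $(1-\eta(j))(E_{i,p}-I)$ becomes a double flip at rate $K$, a flip of $i$ alone at rate $K$, and a flip of $j$ alone at the negative rate $-K$. The single flips cancel when $w_{ij}=w_{ji}$. For the East model they do not cancel, and with weak noise the conjugated operator is not a Markov generator. Our results therefore say nothing about the East model with $s\le2p-1$.
\end{remark}

\subsection{Unknown spins}

\begin{definition}[Graphical construction]
For each edge $\{i,j\}\subseteq R$ and each assignment of signs $\sigma$ to $i$ and $\tau$ to $j$, place \emph{edge marks} $(i,\sigma;j,\tau)$ at the times of a Poisson process of rate $\frac12w_{ij}(1-h\sigma)(1-h\tau)$. At such a mark, both spins are flipped if $(\xi(i),\xi(j))=(\sigma,\tau)$, and otherwise nothing happens. At each site $i$ place \emph{reset marks} at rate $\eps_i$, each carrying a sign with mean $s_i/h$. All marks and signs are independent.
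\end{definition}

This constructs the process $\xi_t$ with generator $\Kcal$ from all initial configurations at once. Each edge carries marks at total rate $2w_{ij}\le2\bar w$. Let $\mathcal G$ be the $\sigma$-algebra generated by the edge marks.

We use the same marks to define a process $\zeta_t\in\{-1,1,?\}^R$, started from $\zeta_0\equiv{?}$. A reset mark writes its sign at its site. At an edge mark $(i,\sigma;j,\tau)$ we proceed as follows.
\begin{itemize}
\item If neither entry is $?$, apply the rule for $\xi$.
\item If both entries are $?$, do nothing.
\item If $\zeta(i)={?}$ and $\zeta(j)=-\tau$, do nothing.
\item If $\zeta(i)={?}$ and $\zeta(j)=\tau$, set $\zeta(i)=-\sigma$ and $\zeta(j)={?}$.
\end{itemize}
The last two rules also apply with the two ends of the edge exchanged.

No rule creates an additional symbol $?$. We may therefore regard these symbols as particles, labelled by their starting sites. In the last rule the particle at $i$ jumps to $j$. A particle dies at the first reset of the site it currently occupies. Living particles occupy distinct sites.

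\begin{lemma}[Unknown spins]\label{lem:unknown}
\begin{enumerate}
\item[\textup{(a)}] If $\zeta_t(i)\ne{?}$, then $\xi_t(i)=\zeta_t(i)$ for every initial configuration $\xi_0$.
\item[\textup{(b)}] For every $J\subseteq R$ and $T\ge0$,
\[
\pP(\text{all particles with labels in $J$ are alive at time }T\mid\mathcal G)\le e^{-\eps T|J|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction over the marks. Resets and the first two rules clearly preserve the claim. In the third rule $\xi(j)=-\tau$, so the mark has no effect on $\xi$. In the fourth rule $\xi(j)=\tau$. If $\xi(i)=\sigma$, then $\xi(i)$ is flipped, and if $\xi(i)=-\sigma$, it is left alone. In both cases $\xi(i)=-\sigma$ after the mark.

For (b), condition on $\mathcal G$. The reset marks are still independent Poisson processes, and the positions of the particles are adapted to them. While all particles with labels in $J$ are alive, they occupy $|J|$ distinct sites. The first death among them therefore has intensity at least $\eps|J|$.
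\end{proof}

\subsection{The dependence set}

Lemma~\ref{lem:unknown} shows that few spins are unknown at a late time. By Lemma~\ref{lem:cost}, we also need to control the number of initial spins on which they depend.

Fix $T>0$ and $A\subseteq R$. A \emph{backward path} with $m\ge0$ jumps consists of sites $x_0,\dots,x_m$ and times $T>t_1>\dots>t_m>0$ such that the edge $\{x_{k-1},x_k\}$ has a mark at time $t_k$. For $A'\subseteq R$, let $C(A')$ be the set of endpoints $x_m$ of backward paths with $x_0\in A'$. By induction over the marks, the restriction of $\xi_T$ to $A'$ is determined by the marks and the restriction of $\xi_0$ to $C(A')$.

\begin{definition}[Dependence set]
Let $Q=\{i\in A:\zeta_T(i)={?}\}$. The \emph{dependence set} of $A$ is $D=C(Q)$.
\end{definition}

The set $D$ is a function of the marks. By Lemma~\ref{lem:unknown}(a), the restriction of $\xi_T$ to $A$ is determined by the marks and the restriction of $\xi_0$ to $D$.

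For an integer $n\ge0$, let $Z_n$ be the number of sites that are endpoints of a backward path from $A$ with more than $n$ jumps. A path with at most $n$ jumps ends within distance $n$ of its starting point. Hence
\begin{equation}\label{eq:cones}
|C(A)|\le V(n)|A|+Z_n,\qquad |D|\le V(n)|Q|+Z_n .
\end{equation}
Both $C(A)$ and $Z_n$ are $\mathcal G$-measurable.

\begin{lemma}[Long paths]\label{lem:long}
Let $\lambda=2e^3\bar w\Delta$. For $0<\theta\le e^{-\lambda T}$,
\[
\E\,e^{\theta Z_n}\le\exp\bigl(\theta e^{\lambda T-n}|A|\bigr).
\]
\end{lemma}

\begin{proof}
We reveal the edge marks backward from time $T$. For $u\in[0,T]$, let $m_u(y)$ be the largest number of jumps of a backward path from $A$ to $y$ that uses only marks in $[T-u,T]$. Set $m_u(y)=-\infty$ if there is no such path. Define
\[
\phi_u(y)=\min\{1,e^{m_u(y)-n}\},\qquad\Phi_u=\sum_{y\in R}\phi_u(y).
\]
Then $\Phi_0=e^{-n}|A|$ and $\Phi_T\ge Z_n$.

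A mark on $\{i,j\}$ replaces $m(i)$ by $\max\{m(i),m(j)+1\}$, and likewise for $j$. The resulting increment $X\ge0$ of $\Phi$ satisfies $X\le2$ and $X\le e(\phi(i)+\phi(j))$. For $0\le\theta'\le1$ it follows that
\[
e^{\theta'X}-1\le e^2\theta'X\le e^3\theta'\bigl(\phi(i)+\phi(j)\bigr).
\]
Each edge has marks at rate at most $2\bar w$, and each site lies on at most $\Delta$ edges. So the drift of $e^{\theta'\Phi}$ is at most $\lambda\theta'\Phi e^{\theta'\Phi}$. With $\theta_u=\theta e^{\lambda(T-u)}\le1$, the bounded process $e^{\theta_u\Phi_u}$ is therefore a supermartingale. Comparing $u=T$ with $u=0$ proves the lemma.
\end{proof}

\begin{proposition}[Dependence estimate]\label{prop:dependence}
Suppose that the graph has subexponential growth. There are $T,\nu>0$ such that, for all $A\subseteq R\Subset\Lambda$,
\[
\E\,e^{\nu|D|}\le e^{\nu|A|/2}.
\]
\end{proposition}

\begin{proof}
Put $n=\lceil\lambda T\rceil+3$. By subexponential growth we can fix $T$ so large that
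\begin{equation}\label{eq:T}
V(n)^2e^{-\eps T}\le\tfrac18 .
\end{equation}
Let $\nu=\min\{1/V(n),\,e^{-\lambda T}/2\}$. These constants do not depend on $A$ or $R$.

The trajectory of a particle, read backward in time, is a backward path. So every particle that lies in $A$ at time $T$ has its label in $C(A)$. Let $I_k$ be the indicator that particle $k$ is alive at time $T$. Then $|Q|\le\sum_{k\in C(A)}I_k$. For $0\le x\le1$ we expand the product and apply Lemma~\ref{lem:unknown}(b):
\begin{align*}
\E\bigl[e^{x|Q|}\mid\mathcal G\bigr]
&\le\E\Bigl[\prod_{k\in C(A)}\bigl(1+(e^x-1)I_k\bigr)\Bigm|\mathcal G\Bigr]\\
&\le\bigl(1+(e^x-1)e^{-\eps T}\bigr)^{|C(A)|}
\le\exp\bigl(2xe^{-\eps T}|C(A)|\bigr).
\end{align*}
Take $x=\nu V(n)$. By \eqref{eq:cones} and \eqref{eq:T},
\begin{align*}
\E\bigl[e^{\nu|D|}\mid\mathcal G\bigr]
&\le\exp\Bigl(\nu Z_n+2\nu V(n)e^{-\eps T}\bigl(V(n)|A|+Z_n\bigr)\Bigr)\\
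&\le\exp\bigl(\nu|A|/4+2\nu Z_n\bigr).
\end{align*}
Lemma~\ref{lem:long} with $\theta=2\nu$ gives $\E\,e^{2\nu Z_n}\le\exp(2e^{-3}\nu|A|)\le e^{\nu|A|/4}$. Taking expectations finishes the proof.
\end{proof}

\section{Proofs}\label{sec:proofs}

We prove the criterion first and then verify it on the two windows. Theorem~\ref{thm:main} follows by sorting the rules $r$ into three cases.

\subsection{Proof of the ergodicity criterion, Theorem~\ref{thm:criterion}}\label{sec:proof-criterion}

It is enough to prove a finite-volume estimate with a polynomial prefactor.

\begin{lemma}[Passage to infinite volume]\label{lem:passage}
Suppose that the graph has subexponential growth, and let $a\ge0$ and $b>0$. Assume that for every local $f$ there are $A\Subset\Lambda$ and $C_f<\infty$ such that $f\in\mathcal F_A$ and
\begin{equation}\label{eq:finite}
\osc(P_t^Rf)\le C_f|R|^ae^{-bt}\qquad\text{for all }t\ge0\text{ and }A\subseteq R\Subset\Lambda.
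\end{equation}
Then the system is uniformly exponentially ergodic.
\end{lemma}

\begin{proof}
Take $R=B(A,\lceil vt\rceil)$ as in Lemma~\ref{lem:propagation}. Then $|R|\le|A|V(\lceil vt\rceil)=e^{o(t)}$, so $\osc(P_tf)\le C_f'e^{-gt}$ with $g=\min\{1,b/2\}$. A Feller process on a compact space has an invariant probability measure $\pi$. The number $\pi(f)=\pi(P_tf)$ lies between the infimum and the supremum of $P_tf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix a nonempty $R\Subset\Lambda$. For nonempty $A\subseteq R$ and integers $m\ge0$, define
\[
M_m(A)=\sup\bigl\{\tfrac12\osc(P^R_{mT}f):f\in U_A,\ \|f\|_A\le1\bigr\},
\qquad M_m=\max_{\varnothing\ne A\subseteq R}M_m(A).
\]
We have two bounds:
\begin{equation}\label{eq:two}
M_m(A)\le e^{\kappa|A|},\qquad M_{m+1}(A)\le e^{-\gamma|A|}M_m .
\end{equation}
The first follows from Definition~\ref{def:extensive}(ii), because a Markov semigroup contracts the supremum norm. For the second, apply $P^R_{mT}$ to the decomposition in Definition~\ref{def:extensive}(iii). The first bound is good for small sets and the second for large sets.

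Let $\vartheta=\kappa/(\kappa+\gamma)\in(0,1)$, so that $\kappa(1-\vartheta)=\gamma\vartheta$. A weighted geometric mean of the two bounds gives
\[
M_{m+1}(A)\le\bigl(e^{\kappa|A|}\bigr)^{1-\vartheta}\bigl(e^{-\gamma|A|}M_m\bigr)^{\vartheta}=M_m^{\vartheta}.
\]
Since $M_0\le e^{\kappa|R|}$, we obtain $M_m\le\exp(\vartheta^m\kappa|R|)$. In particular,
\[
M_{m_0}\le e\qquad\text{for}\qquad m_0=\Bigl\lceil\frac{\log(1+\kappa|R|)}{\log(1/\vartheta)}\Bigr\rceil .
\]
As $|A|\ge1$, the second bound in \eqref{eq:two} also gives $M_{m+1}\le e^{-\gamma}M_m$. Thus $M_m\le e^{1-\gamma(m-m_0)}$ for $m\ge m_0$. For $m<m_0$ we use the first bound in \eqref{eq:two}. Altogether,
\[
M_m(A)\le e^{1+\kappa|A|}e^{\gamma m_0}e^{-\gamma m}\qquad\text{for all }m\ge0 .
\]
Here $e^{\gamma m_0}\le e^\gamma(1+\kappa|R|)^a$ with $a=\gamma/\log(1/\vartheta)$. The function $t\mapsto\osc(P_t^Rf)$ is nonincreasing, so \eqref{eq:finite} holds for $f\in U_A$ with $b=\gamma/T$. By Definition~\ref{def:extensive}(i) it holds for every local function, and Lemma~\ref{lem:passage} applies.
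\end{proof}

\subsection{Proof of ergodicity on the two windows, Theorem~\ref{thm:windows}}\label{sec:proof-windows}

For $p\in[0,1)$ and $A\Subset\Lambda$, put
\[
\psi_A(\eta)=\prod_{i\in A}\frac{\eta(i)-p}{1-p},\qquad\psi_\varnothing=1 .
\]
The next lemma derives extensive contraction from an expansion of the generator in these monomials.

\begin{lemma}[Centered monomials]\label{lem:monomials}
Let $p\in[0,1)$ and $\delta,M>0$. Suppose that for all $A\subseteq R\Subset\Lambda$ we can write
\[
\Lcal^R\psi_A=-k_A\psi_A+\sum_{B\subseteq R}k(A,B)\psi_B,
\]
where $k(A,B)=0$ if $|B|<|A|-1$, and
\begin{equation}\label{eq:dominance}
\sum_B|k(A,B)|+\delta|A|\le k_A\le M|A| .
\end{equation}
Then the system is extensively contracting.
\end{lemma}

\begin{proof}
Let $U_A$ be the span of $\psi_A$, normed by $\|x\psi_A\|_A=|x|$. Conditions (i) and (ii) of Definition~\ref{def:extensive} hold with $e^\kappa=2/(1-p)$.

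Fix $R$, and define matrices indexed by the subsets of $R$:
\[
H(A,B)=k(A,B)-k_A\mathbf 1(A=B),\qquad
\bar H(A,B)=|k(A,B)|-k_A\mathbf 1(A=B).
\]
Then $P_t^R\psi_A=\sum_Be^{tH}(A,B)\psi_B$. Adding a large multiple of the identity to both matrices and expanding the exponentials shows that $|e^{tH}(A,B)|\le e^{t\bar H}(A,B)$.

Choose $T>0$ with $M(e^{\delta T/2}-1)\le\delta/2$, and set $g_t(A)=e^{-\delta t|A|/2}$. If $k(A,B)\ne0$, then $g_t(B)\le e^{\delta t/2}g_t(A)$. For $t\le T$, \eqref{eq:dominance} therefore gives
\[
(\bar Hg_t)(A)\le\Bigl(-\delta|A|+(e^{\delta t/2}-1)M|A|\Bigr)g_t(A)
\le-\tfrac\delta2|A|\,g_t(A)=\partial_tg_t(A).
\]
Hence $t\mapsto e^{(T-t)\bar H}g_t$ is entrywise nondecreasing on $[0,T]$. Since $g_0\equiv1$,
\[
\sum_B|e^{TH}(A,B)|\le(e^{T\bar H}g_0)(A)\le g_T(A)=e^{-\delta T|A|/2}.
\]
This is condition (iii) with $\gamma=\delta T/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}\textup{(a)}]
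Updates at sites outside $A$ do not affect $\psi_A$. For $i\in A$ and any site $j$,
\begin{gather*}
(E_{i,p}-I)\psi_A=-\psi_A,\qquad
(E_{i,s_i}-I)\psi_A=\frac{s_i-p}{1-p}\,\psi_{A\setminus\{i\}}-\psi_A,\\
\eta(j)\psi_A=p\,\psi_{A\setminus\{j\}}+(1-p)\psi_{A\cup\{j\}} .
\end{gather*}
The last identity holds whether or not $j\in A$, because $\eta(j)\psi_{\{j\}}=\eta(j)=p+(1-p)\psi_{\{j\}}$. Consequently,
\begin{align*}
\Lcal^R\psi_A={}&\sum_{i\in A}\sum_{j\in R}w_{ij}\bigl(p\,\psi_{A\setminus\{j\}}+(1-p)\psi_{A\cup\{j\}}-\psi_A\bigr)\\
&+\sum_{i\in A}\eps_i\Bigl(\frac{s_i-p}{1-p}\,\psi_{A\setminus\{i\}}-\psi_A\Bigr).
\end{align*}
Lemma~\ref{lem:monomials} applies with $k_A=\sum_{i\in A}(\eps_i+\sum_{j\in R}w_{ij})$, $M=\bar\eps+\Delta\bar w$ and
\[
\delta=\eps\Bigl(1-\frac{\sup_i|s_i-p|}{1-p}\Bigr)>0 .
\]
We conclude by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}\textup{(b)}]
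Let $T$ and $\nu$ be given by Proposition~\ref{prop:dependence}. Take $U_A=\mathcal F_A$ and
\[
\|f\|_A=e^{\nu|A|}\|Sf\|_\infty .
\]
Condition (i) of Definition~\ref{def:extensive} is clear. Condition (ii) holds with $\kappa=\log(1/h)$ by Lemma~\ref{lem:cost}.

To check (iii), let $A\subseteq R$ and $f\in\mathcal F_A$. Write $\xi_T^\xi$ for the double flipping process with noise at time $T$, started from $\xi$, and let $D$ be the dependence set of $A$. For $B\subseteq R$ put
\[
g_B(\xi)=\E\bigl[Sf(\xi_T^\xi)\,\mathbf 1(D=B)\bigr],\qquad f_B=S^{-1}g_B .
\]
By Proposition~\ref{prop:conj}, $P_T^Rf=\sum_Bf_B$. On the event $\{D=B\}$, the value $Sf(\xi_T^\xi)$ depends on $\xi$ only through its restriction to $B$. Hence $f_B\in\mathcal F_B$, and $f_\varnothing$ is constant. Moreover $\|g_B\|_\infty\le\|Sf\|_\infty\pP(D=B)$. Proposition~\ref{prop:dependence} now gives
\[
\sum_{B\ne\varnothing}\|f_B\|_B\le\|Sf\|_\infty\,\E\,e^{\nu|D|}\le e^{-\nu|A|/2}\|f\|_A .
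\]
So the system is extensively contracting with $\gamma=\nu/2$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Proof of the main theorem, Theorem~\ref{thm:main}}\label{sec:proof-main}

Put $W_-=\inf_iW_i>0$ and
\[
\alpha=r_{00}-r_{01},\qquad\beta=r_{10}-r_{11}.
\]
These numbers measure how much a vacant neighbour speeds up the flips $0\to1$ and $1\to0$, respectively. Exchanging the two states replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$, so we may assume that $\alpha+\beta\ge0$. Then at least one of the following three cases holds. The last two are monotone and yield to classical methods; we include them for completeness.

\subsubsection{Non-monotone rules: $\alpha>0$ and $\beta>0$}

For $b\in\{0,1\}$ we have $r_{0b}=r_{01}+\alpha(1-b)$ and $r_{1b}=r_{11}+\beta(1-b)$. The generator is therefore \eqref{eq:babp} with the symmetric weights $(\alpha+\beta)w_{ij}$ and
\[
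p=\frac{\alpha}{\alpha+\beta},\qquad
\eps_i=(r_{01}+r_{11})W_i,\qquad
s_i=\frac{r_{01}}{r_{01}+r_{11}} .
\]
The noise rates are bounded above and below, and the noise density is a constant in $(0,1)$. Corollary~\ref{cor:babp} applies.

\subsubsection{Attractive rules: $\alpha\le0$}

We use Lemma~\ref{lem:monomials} with $p=0$, so that $\psi_A=\prod_{i\in A}\eta(i)$. For $i\in A$ and $j\in R$, the ordered pair $(i,j)$ contributes to $\Lcal^R\psi_A$ the term
\[
w_{ij}\psi_{A\setminus\{i\}}\Bigl(r_{00}-\alpha\eta(j)+(\alpha+\beta)\eta(i)\eta(j)-(r_{00}+r_{10})\eta(i)\Bigr).
\]
We assign the last summand to $k_A$. The other three have nonnegative coefficients, with sum $r_{00}+\beta=(r_{00}+r_{10})-r_{11}$. Each of them produces a monomial of degree at least $|A|-1$. If $j\notin R$, the contribution is
\[
w_{ij}\psi_{A\setminus\{i\}}\bigl(r_{01}-(r_{01}+r_{11})\eta(i)\bigr),
\]
and we again assign the last summand to $k_A$. In both cases the part assigned to $k_A$ exceeds the sum of the other coefficients by $w_{ij}r_{11}$. Thus \eqref{eq:dominance} holds with $\delta=r_{11}W_-$ and $M=2\Delta\bar w\max_{a,b}r_{ab}$. Theorem~\ref{thm:criterion} applies.

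\subsubsection{Repulsive rules: $\beta\le0\le\alpha$}

We use path coupling \cite{BD}. Consider two configurations in $R$ that differ only at $i$. At every other site, let the two copies flip together at the largest possible rate. At $i$, let them flip separately. Each neighbour $j$ of $i$ contributes $w_{ij}(r_{0\eta(j)}+r_{1\eta(j)})$ to the rate at which the disagreement at $i$ disappears. If $j\in R$, a new disagreement appears at $j$ at rate $w_{ji}\alpha$ when $\eta(j)=0$, and at rate $-w_{ji}\beta$ when $\eta(j)=1$.

Since $w_{ij}=w_{ji}$, the contribution of $j\in R$ to the drift of the Hamming distance is $w_{ij}$ times
\[
\alpha-r_{00}-r_{10}\qquad\text{or}\qquad-\beta-r_{01}-r_{11}.
\]
Both numbers equal $-(r_{01}+r_{10})$. A neighbour outside $R$ contributes $-w_{ij}(r_{01}+r_{11})$, which is at most $-w_{ij}(r_{01}+r_{10})$. So the drift is at most $-b$, where $b=(r_{01}+r_{10})W_-$.

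Let $\Lip f=\max_{i,\eta}|f(\eta^i)-f(\eta)|$. For small $u>0$, the operator $I+u\Lcal^R$ is a Markov kernel, and the coupling shows that $\Lip((I+u\Lcal^R)f)\le(1-ub)\Lip f$. Iterating and letting $u\to0$ gives $\Lip(P_t^Rf)\le e^{-bt}\Lip f$. Hence $\osc(P_t^Rf)\le|R|e^{-bt}\Lip f$, and Lemma~\ref{lem:passage} applies.

This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Finite-volume approximation}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:propagation}]
Let $\bar c=\sup_{i,\eta}c_i(\eta)$, $v=e\Delta\bar c+1$ and $n=\lceil vt\rceil$. Drive the infinite system and the system in $R=B(A,n)$ by the same clocks of rate $\bar c$, with the same uniform variables deciding which rings cause a flip. Start them from configurations that agree in $R$.

The first disagreement at a site of $R$ occurs at a ring of its clock. At that time, some neighbour either lies outside $R$ or already disagrees. So a disagreement in $A$ by time $t$ requires a path of distinct sites $i_0\in A,i_1,\dots,i_k\notin R$, with rings at $i_0,\dots,i_{k-1}$ at decreasing times in $[0,t]$. Such a path has $k>n$. The probability that one exists is at most
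\[
|A|\sum_{k>n}\frac{(\Delta\bar ct)^k}{k!}\le|A|e^{-n}e^{e\Delta\bar ct}\le|A|e^{-t}.
\]
Outside this event $f$ takes the same value in the two systems at time $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} R. Bubley and M. Dyer, \emph{Path coupling: a technique for proving rapid mixing in Markov chains}, Proc. 38th IEEE Symposium on Foundations of Computer Science (1997), 223--231.

\bibitem{Gacs} P. G\'acs, \emph{Reliable cellular automata with self-organization}, J. Stat. Phys. \textbf{103} (2001), 45--267.

\bibitem{GM1} M. G{\l}uchowski and G. Menz, \emph{Time-scaling, ergodicity, and covariance decay of interacting particle systems}, arXiv:2312.06935.

\bibitem{GM2} M. G{\l}uchowski and G. Menz, \emph{Ergodicity criterion for one-sided, one-dimensional IPS with a long-lived state}, arXiv:2508.08459.

\bibitem{GM3} M. G{\l}uchowski and G. Menz, \emph{Ergodicity without monotonicity: patch-positive spin systems}, arXiv:2611.17861.

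\bibitem{Gray} L. Gray, \emph{The positive rates problem for attractive nearest neighbor spin systems on $\Z$}, Z. Wahrsch. Verw. Gebiete \textbf{61} (1982), 389--404.

\bibitem{Griffeath} D. Griffeath, \emph{Additive and cancellative interacting particle systems}, Lecture Notes in Mathematics 724, Springer, 1979.

\bibitem{HRS} H. Hinrichsen, V. Rittenberg and H. Simon, \emph{Universality properties of the stationary states in the one-dimensional coagulation-diffusion model with external particle input}, arXiv:cond-mat/9606088.

\bibitem{HS79} R. Holley and D. Stroock, \emph{Dual processes and their application to infinite interacting systems}, Adv. Math. \textbf{32} (1979), 149--174.

\bibitem{HS89} R. Holley and D. Stroock, \emph{Uniform and $L^2$ convergence in one dimensional stochastic Ising models}, Comm. Math. Phys. \textbf{123} (1989), 85--93.

\bibitem{Huber} M. Huber, \emph{Perfect sampling using bounding chains}, Ann. Appl. Probab. \textbf{14} (2004), 734--753.

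\bibitem{JMS} R. L. Jack, P. Mayer and P. Sollich, \emph{Mappings between reaction--diffusion and kinetically constrained systems: $A+A\leftrightarrow A$ and the Fredrickson--Andersen model have upper critical dimension $d_c=2$}, J. Stat. Mech. (2006), P03006.

\bibitem{Liggett} T. M. Liggett, \emph{Interacting particle systems}, Springer, 1985.

\bibitem{LS} E. Lubetzky and A. Sly, \emph{Information percolation and cutoff for the stochastic Ising model}, J. Amer. Math. Soc. \textbf{29} (2016), 729--774.

\bibitem{MT} I. Marcovici and S. Taati, \emph{Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful}, arXiv:2605.16904.

\bibitem{MST} F. Martinelli, A. Shapira and C. Toninelli, \emph{Long time behaviour of one facilitated kinetically constrained models: results and open problems}, arXiv:2510.20461.

\bibitem{NS} C. Neuhauser and A. Sudbury, \emph{The biased annihilating branching process}, Adv. in Appl. Probab. \textbf{25} (1993), 24--38.

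\bibitem{SL2} A. Sudbury and P. Lloyd, \emph{Quantum operators in classical probability theory II. The concept of duality in interacting particle systems}, Ann. Probab. \textbf{23} (1995), 1816--1830.

\bibitem{SL4} A. Sudbury and P. Lloyd, \emph{Quantum operators in classical probability theory IV. Quasi-duality and thinnings of interacting particle systems}, Ann. Probab. \textbf{25} (1997), 96--114.

\end{thebibliography}
\end{document}
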